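# Apple and lemon transforms: the Bolker condition in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webber and Quinto proved that the Radon transforms over the seven-dimensional families of apples and lemons in $\mathbb R^3$ satisfy the Bolker condition. We reduce seven to four, with sources and detectors on one sphere and with every singularity visible. For apples a single scattering angle suffices. Our families are complete, so backprojection needs no cutoff, and a topological obstruction shows that four is optimal for complete families. In $\mathbb R^n$ the optimal dimension is $2n-2$ for odd $n$ and $n$ for even $n$. Without completeness, we reach the least possible dimension in $\mathbb R^3$, which is three. We deduce injectivity and sharp Sobolev estimates.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$, $B_\rho=\{x\in\mathbb R^n:|x|<\rho\}$ and $B=B_1$. Take $c\in\mathbb R^n$, a unit vector $e$, and real numbers with $|t|<r$. Define $\vartheta\in(0,\pi)$ by $\cos\vartheta=-t/r$. Let $S$ be the hypersurface
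$$
x=c+(t+r\cos\psi)\,\omega+r\sin\psi\;e,\qquad |\psi|<\vartheta,\quad \omega\perp e,\quad|\omega|=1. \tag{1}
$$
It is an *apple* if $t>0$ and a *lemon* if $t<0$. Its *tips* are $a=c-r\sin\vartheta\,e$ and $b=c+r\sin\vartheta\,e$. By the inscribed angle theorem, $S$ is the set of $x$ for which the angle $\Theta(a,b,x)$ between $x-a$ and $b-x$ equals $\vartheta$. In Compton scattering tomography, $a$ is the source, $b$ is the detector, and the *scattering angle* $\vartheta$ is determined by the measured energy.

A *family over an open set* $X\subset \mathbb R^n$ is a manifold $Y$ without boundary, together with a smooth map $y\mapsto(c,\pm e,t,r)$, such that the tips of the surfaces $S_y$ lie outside $X$. Put
$$
z=(x-c)\cdot e,\qquad g=|x-c-ze|,\qquad \Psi(y,x)=\sqrt{(g-t)^2+z^2}-r .
$$
The incidence set $Z=\{(y,x)\in Y\times X:x\in S_y\}$ is the closed hypersurface $\{\Psi=0\}$. The function $\Psi$ is smooth near $Z$, and on $Z$ its $x$-gradient is the unit normal
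$$N=\cos\psi\,\omega+\sin\psi\,e .$$
Write $Y_x=\{y:x\in S_y\}$. For a smooth weight $\kappa>0$, the transform
$$Rf(y)=\int_{S_y}\kappa(y,x)f(x)\,dS(x)$$
has phase $\sigma\Psi$. Its canonical relation is parametrized by $(y,x,\sigma)\in Z\times(\mathbb R\setminus0)$, and the left projection is $\Pi_L(y,x,\sigma)=(y,\sigma\,d_y\Psi)$. We say that the family

* satisfies the **Bolker condition** if $\Pi_L$ is an injective immersion;
* has **full visibility** if every $(x,\xi)\in X\times S^{n-1}$ is *seen*, that is, $\xi$ is normal at $x$ to some $S_y$;
* is **complete** if the projection $Z\to X$ is proper and surjective.

Properness is the usual hypothesis in the double fibration theory of Guillemin and Sternberg [GS, G]. It makes $R^*R$ well defined without a cutoff.

### 1.2 Previous results

All the following results concern $n=3$.

Webber and Quinto [WQ] proved that the transforms over all apples and over all lemons, two seven-dimensional families, are elliptic Fourier integral operators satisfying the Bolker condition. They also showed that the five-dimensional family with a fixed axis direction satisfies the condition for lemons and violates it for apples. They obtained it for two three-dimensional families with parallel axes, under support restrictions.

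Webber [W] later proved injectivity and the Bolker condition for a four-dimensional family of lemons whose axes lie in a cylinder. Webber, Holman and Quinto [WHQ] gave Bolker criteria and injectivity results for surfaces of revolution centred on a hypersurface. No family with parallel axes can have both the Bolker condition and full visibility (Remark 7).

Rigaud and Hahn [RH] studied a fixed source with detectors on a sphere. For a fixed source, Rigaud [R] gave a condition on the detector set under which $\Pi_L$ is an immersion. The lemons with antipodal tips violate the Bolker condition [WH]. Injectivity is known for several symmetric three-dimensional families, through Volterra and Abel equations [WL, WM, C+].

To my knowledge, the Bolker condition together with full visibility had been established for apples or lemons only in dimension seven. I know of no earlier lower bound beyond the trivial $\dim Y\ge n$.

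### 1.3 New results

Let $Y_0$ be the manifold of chords of the unit sphere that miss the origin. A chord has midpoint $c=-hm$ and direction $\pm e$, where $0<h<1$ and $m,e$ are orthonormal. Thus $\dim Y_0=2n-2$, which is $4$ when $n=3$. The tips of (1) are the endpoints of the chord exactly when
$$r^2-t^2=1-h^2. \tag{2}$$
We use two kinds of families parametrized by $Y_0$.

* $\mathcal A_\vartheta$ consists of the apples with these tips and **one fixed scattering angle** $\vartheta\in(\pi/2,\pi)$.
* $\mathcal L$ consists of the lemons with $r=1$ and $t=-h$. Each is obtained by rotating a minor great-circle arc about its chord.

**Theorem 1.** The families $\mathcal L$ and $\mathcal A_\vartheta$, for every $\vartheta\in(\pi/2,\pi)$, satisfy the Bolker condition over the whole open ball $B$. They are complete and have full visibility.

In [WQ] the tips must lie outside $\overline B$. This is achieved by dilating our families by any factor greater than $1$.

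**Theorem 2.** Put $d(n)=2n-2$ for odd $n$ and $d(n)=n$ for even $n$.

(a) Suppose a family has $\dim Y<d(n)$. Then above every point $x$ for which $Y_x$ is compact and nonempty, there is a point at which $\Pi_L$ is not an immersion.

(b) For each $\vartheta\in(0,\pi)\setminus\{\pi/2\}$ there is a complete Bolker family over $B$ of dimension $d(n)$, with constant scattering angle $\vartheta$ and tips outside $\overline B$.

Hence the least dimension of a complete Bolker family of apples, or of lemons, is exactly $d(n)$.

If completeness is dropped, three dimensions suffice in $\mathbb R^3$. For a finite set $A\subset S^2$, let $\mathcal L_A$ be the family of lemons with source $a\in A$, detector $b\in S^2\setminus\{a\}$ and angle $\vartheta\in(0,\pi/2)$.

**Theorem 3.** Let $n=3$.

(a) The three-dimensional family $\mathcal L_A$ satisfies the Bolker condition over $B$. It has full visibility if every point of $S^2$ is at spherical distance less than $1/4$ from $A$.

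(b) For each $\rho<1$ there is a three-dimensional real-analytic family of apples that satisfies the Bolker condition and has full visibility over $B_\rho$. Its tips lie on finitely many circles in $S^2$.

The parameter manifolds in Theorem 3 need not be connected.

**Theorem 4.** Let $\kappa>0$ be real-analytic on $Y\times X$, for example $\kappa=1$.

(a) For the families of Theorem 1, and those of Theorem 3 with full visibility, $R$ is injective on $\mathcal E'(X)$. For each compact $K\subset X$ there is $\chi\in C_c^\infty(Y)$ such that, for all $s\in\mathbb R$ and all $f\in H^s$ supported in $K$,
$$
C_{K,s}^{-1}\|f\|_{H^s}\le\|\chi Rf\|_{H^{s+(n-1)/2}}\le C_{K,s}\|f\|_{H^s}. \tag{3}
$$

(b) For the families of Theorem 1, $\chi$ can be omitted, and $R^*R$ is an elliptic pseudodifferential operator of order $1-n$ on $B$. If $f\in\mathcal E'(B)$ and $Rf=0$ on $\{y:S_y\cap\overline{B_\rho}=\emptyset\}$, then $\operatorname{supp}f\subset\overline{B_\rho}$.

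(c) A single source $a\in S^2$ suffices for injectivity on $\mathcal E'(B)$, using the lemons of $\mathcal L_{\{a\}}$ with $b$ in any neighbourhood of $-a$.

The geometric results, Theorems 1–3, are the main contribution. Theorem 4 follows from them by known microlocal results, stated in Section 6.

## 2. The variation map

Where $d_y\Psi\neq0$, define the map into projective space
$$G_y:S_y\cap X\to\mathbb P(T_y^*Y),\qquad G_y(x)=[\,d_y\Psi(y,x)\,].$$
It is unchanged if $\Psi$ is replaced by another defining function of $Z$. The next lemma is a standard reformulation of the Bolker condition (compare [GS, MST]).

**Lemma 5.** If $d_y\Psi(y,x)=0$, then $\Pi_L$ is not an immersion at $(y,x,\sigma)$. If $d_y\Psi(y,x)\ne0$, the following are equivalent:

1. $\Pi_L$ is an immersion at $(y,x,\sigma)$;
2. $G_y$ is an immersion at $x$;
3. $N(\cdot,x):Y_x\to S^{n-1}$ is a submersion at $y$.

The Bolker condition holds if and only if every $G_y$ is everywhere defined and is an injective immersion.

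*Proof.* Use local coordinates on $Y$. A tangent vector $(\dot y,\dot x,\dot\sigma)$ lies in $\ker d\Pi_L$ if and only if
$$\dot y=0,\qquad \dot x\in T_xS_y,\qquad \dot\sigma\,d_y\Psi+\sigma\,\partial_{\dot x}d_y\Psi=0 .$$
If $d_y\Psi=0$, then $(0,0,1)$ is such a vector. Otherwise the kernel is nonzero exactly when some nonzero $\dot x\in T_xS_y$ has $\partial_{\dot x}d_y\Psi\in\mathbb R\,d_y\Psi$, that is, $dG_y(\dot x)=0$.

The same condition says that $\partial_{\dot x}d_y\Psi$ vanishes on $\ker d_y\Psi=T_yY_x$. Equivalently, $\dot x\cdot\partial_{\dot y}N=0$ for all $\dot y\in T_yY_x$. Since $T_xS_y=N^\perp=T_NS^{n-1}$, such an $\dot x$ exists exactly when condition 3 fails.

Finally, $\sigma$ takes all nonzero values, so $\Pi_L$ is injective exactly when every $G_y$ is. ∎

For a Bolker family, it follows that $(y,x)\mapsto(x,N)$ is a submersion $Z\to X\times S^{n-1}$. In particular, **the set of $(x,\xi)$ seen by an open subset of $Y$ is open**.

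**Lemma 6.** For a variation $(\dot c,\dot e,\dot t,\dot r)$ of the parameters, with the point (1) held fixed,
$$
\dot\Psi=-\dot r-\dot t\cos\psi-\dot c\cdot N+t\sin\psi\;\dot e\cdot\omega . \tag{4}
$$

*Proof.* We have $x-c=g\omega+ze$ and $\dot e\perp e$. Hence
$$\dot z=-\dot c\cdot e+g\,\dot e\cdot\omega,\qquad \dot g=-\dot c\cdot\omega-z\,\dot e\cdot\omega .$$
Insert these in $\dot\Psi=\cos\psi\,(\dot g-\dot t)+\sin\psi\,\dot z-\dot r$, and use $g\sin\psi-z\cos\psi=t\sin\psi$. ∎

**Remark 7.** For the family of all apples or all lemons, (4) gives, up to a linear change of coordinates,
$$G_y=[\,1:\cos\psi:\sin\psi:\omega\cos\psi:\omega\sin\psi\,].$$
One recovers $\psi$ and $\omega$ smoothly from this. That proves the Bolker theorem of [WQ], in every dimension.

For a family with parallel axes, $\dot e=0$. Then (4) is independent of $\omega$ where $\cos\psi=0$, that is, where $N=\pm e$. So such a family cannot both see the axial direction and satisfy the Bolker condition.

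From now on, whenever $c=-hm$ with $m,e$ orthonormal, write
$$\omega=wm+v,\qquad v\perp m,e,\qquad w^2+|v|^2=1 .$$
Formula (4) gives the table below. In it $u\perp m,e$, and those of $h,t,r,m,e$ not mentioned are fixed.

| | variation | $\dot\Psi$ |
|---|---|---|
| V1 | $(\dot h,\dot t,\dot r)$ | $-\dot r+(w\dot h-\dot t)\cos\psi$ |
| V2 | $\dot m=e,\ \dot e=-m$ | $(h-tw)\sin\psi$ |
| V3 | $\dot m=u$ | $h\cos\psi\;u\cdot v$ |
| V4 | $\dot e=u$ | $t\sin\psi\;u\cdot v$ |

Suppose also that (2) holds. Then $|x|^2=h^2-2hgw+g^2+z^2$ and $g^2+z^2=r^2-t^2+2tg$. Therefore
$$
1-|x|^2=2g\,(hw-t),\qquad g=t+r\cos\psi>0. \tag{5}
$$
Thus $S\cap B$ is given by $|\psi|<\vartheta$ and $hw>t$.

## 3. Proof of Theorem 1

In both families $t$ and $r$ are functions of $h$, and $h,t\ne0$. The space $T_yY_0$ is spanned by V2, V3, V4 and one variation V1. We compute $G_y$ in this basis, dropping nonzero constant factors from its coordinates.

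### Lemons

Here $t=-h$. By (5), $S_y\cap B$ is given by $w>-1$. Also $|\psi|<\vartheta<\pi/2$. Taking $(\dot h,\dot t,\dot r)=(1,-1,0)$ gives
$$
G_y=[\,(1+w)\cos\psi:(1+w)\sin\psi:v\cos\psi:v\sin\psi\,]
=\Big[1:\tan\psi:\frac v{1+w}:\frac{v\tan\psi}{1+w}\Big].
$$
The function $\tan\psi$ is a coordinate on the $\psi$-interval, and $v/(1+w)$ is the stereographic projection of $\omega$. So $G_y$ is an injective immersion.

### Apples

Put $k=-\cos\vartheta\in(0,1)$. Then $t=kr$ and $(1-k^2)r^2+h^2=1$. Put $\gamma=(1-k^2)r/h$, so that $(\dot h,\dot t,\dot r)=(\gamma,-k,-1)$ is tangent to the family. With $E=k+\gamma w$, the table gives
$$
G_y=[\,1+E\cos\psi:(h-tw)\sin\psi:v\cos\psi:v\sin\psi\,].
$$
On $S_y\cap B$, (5) gives $0<kr/h<w\le1$. Hence $0<\gamma w<(1-k^2)/k$, that is, $k<E<1/k$. Since $\cos\psi>-k$, we get
$$
1+E\cos\psi>0,\qquad E+\cos\psi>0. \tag{6}
$$
Also $h-tw\ge h-t>0$. So $G_y$ is defined everywhere on $S_y\cap B$, with affine coordinates
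$$
p=\frac{(h-tw)\sin\psi}{1+E\cos\psi},\qquad U=\frac{v\cos\psi}{1+E\cos\psi},\qquad W=\frac{v\sin\psi}{1+E\cos\psi}.
$$
Note that $p=0$ exactly when $\psi=0$. By (6),
$$
\partial_\psi p=\frac{(h-tw)(E+\cos\psi)}{(1+E\cos\psi)^2}>0. \tag{7}
$$

Next we recover $\omega$. We have
$$
\frac Wp=\frac{v}{h-tw}\quad(\psi\ne0),\qquad\qquad U=\frac{v}{1+k+\gamma w}\quad(\psi=0). \tag{8}
$$
On the cap $w>t/h>0$, the vector $v$ is a coordinate ranging over a ball. Both maps in (8) are smooth radial maps of $v$. Writing $w=\cos\varphi$ and $|v|=\sin\varphi$, we find
$$
\frac{d}{d\varphi}\,\frac{\sin\varphi}{h-t\cos\varphi}=\frac{hw-t}{(h-tw)^2}>0,\qquad
\frac{d}{d\varphi}\,\frac{\sin\varphi}{1+k+\gamma\cos\varphi}=\frac{(1+k)w+\gamma}{(1+k+\gamma w)^2}>0 .
$$
The first inequality is precisely the condition $x\in B$. Thus both maps in (8) are injective immersions of the cap.

Suppose two points have the same image under $G_y$. Then $\psi$ vanishes at both or at neither. By (8) they have the same $\omega$, and by (7) the same $\psi$. So $G_y$ is injective.

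Suppose $dG_y(\dot\psi,\dot\omega)=0$. If $\psi\neq0$, the first map in (8) gives $\dot\omega=0$, and then (7) gives $\dot\psi=0$. If $\psi=0$, then $\dot p=(\partial_\psi p)\dot\psi$, so $\dot\psi=0$. The second map in (8) then gives $\dot\omega=0$. So $G_y$ is an immersion.

By Lemma 5, both families satisfy the Bolker condition.

### Completeness and visibility

By (5), every $x\in S_y\cap B$ satisfies
$$
1-|x|^2\le2(t+r)(h-t). \tag{9}
$$
For lemons the right side is $4h(1-h)$. For apples it tends to $0$ as $h\to1$ and is negative for small $h$. So in both cases the surfaces meeting a compact subset of $B$ have $h$ in a compact subset of $(0,1)$. The pairs $(m,\pm e)$ form a compact set and $Z$ is closed. Hence $Z\to B$ is proper.

Equality holds in (9) at the point with $\psi=0$ and $\omega=m$, namely
$$x_y=(t+r-h)\,m .$$
For lemons, $t+r-h=1-2h$. For apples, $t+r-h$ tends to $(1+k)/\sqrt{1-k^2}>1$ as $h\to0$, and to $-1$ as $h\to1$. So it takes every value in $(-1,1)$. We conclude:
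$$
\text{each }x\in B\text{ is a point of some }S_y\text{ nearest to the origin.} \tag{10}
$$
In particular $Z\to B$ is surjective.

Each $Y_x$ is now compact and nonempty, and $N:Y_x\to S^{n-1}$ is a submersion by Lemma 5. Its image is open and closed, so it is the whole sphere. This is full visibility. ∎

**Remark 8.** The lemons with one fixed angle and *all* pairs of tips on the sphere violate the Bolker condition. At antipodal tips, every variation has $\dot r=\dot t=0$ and $\dot c\perp e$. Then (4) is odd in $\omega$, so $G_y$ identifies $\omega$ with $-\omega$. In this geometry apples therefore behave better than lemons, the reverse of what happens for the translation families of [WQ].

## 4. Proof of Theorem 2

### The lower bound

**Lemma 9.** Let $j\ge2$ be even, $P$ a nonempty closed manifold, and $N:P\to S^j$ a submersion. Suppose there is a continuous map $T:P\to S^j$ with $T\perp N$ everywhere. Then $\dim P\ge2j-1$.

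*Proof.* We use real cohomology and the argument behind the Wang sequence. Let $\eta$ generate $H^j(S^j)$. The maps $N\cos\tau+T\sin\tau$, $0\le\tau\le\pi$, form a homotopy from $N$ to $-N$. The antipodal map of $S^j$ has degree $-1$. So $N^*\eta=-N^*\eta$, and $N^*\eta=0$.

By Ehresmann's theorem, $N$ is a fibre bundle. Fix $q\in S^j$ and put $F=N^{-1}(q)$, a nonempty closed manifold. The bundle becomes trivial when pulled back by the quotient map $(D^j,\partial D^j)\to(S^j,q)$. Excision and the Künneth formula give
$$H^j(P,F)\cong H^j(D^j\times F,\partial D^j\times F)\cong H^0(F).$$
Regard $\eta$ as a class in $H^j(S^j,q)$. Its pullback to $H^j(P,F)$ corresponds to a nonzero constant in $H^0(F)$, and its image in $H^j(P)$ is zero. Exactness of
$$H^{j-1}(F)\to H^j(P,F)\to H^j(P)$$
forces $H^{j-1}(F)\neq0$. Thus $\dim F\ge j-1$. ∎

Suppose $Y_x$ is compact and nonempty, and $\Pi_L$ is an immersion at all points above $x$. By Lemma 5, $Y_x$ is a closed manifold of dimension $\dim Y-1$, and $N:Y_x\to S^{n-1}$ is a submersion. Hence $\dim Y\ge n$.

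Now let $n$ be odd. Let $P\to Y_x$ be the double cover on which a sign of $e$ is chosen. On $P$, the unit tangent to the generating arc at $x$,
$$T=-\sin\psi\,\omega+\cos\psi\,e,$$
is continuous and perpendicular to $N$. Lemma 9 with $j=n-1$ gives $\dim Y-1\ge2n-3$. This proves (a).

For $n=3$ the obstruction is the hairy ball theorem. If $\dim Y=3$, each component of $P$ would be mapped diffeomorphically onto $S^2$, and $T$ would be a unit tangent field there.

### Attaining the bound

Fix $t,r$ with $-t/r=\cos\vartheta$, and put $h_0=t+r>0$. Take $c=-hm$, with $m\in S^{n-1}$ and $|h-h_0|<\varepsilon$. Here $\varepsilon<\min(r,h_0,\sqrt{r^2-t^2})$ will be small.

* If $n$ is even, let $J$ be multiplication by $i$ on $\mathbb R^n=\mathbb C^{n/2}$, and set $e=Jm$.
* If $n$ is odd, allow every direction $\pm e\perp m$, and set $J=0$ in the formulas below.

This family has dimension $d(n)$, and its tips lie outside $\overline{B_\varepsilon}$. We work over $B_\varepsilon$.

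The function $\Psi(y,\cdot)$ is $1$-Lipschitz, and $\Psi(y,0)=h-h_0$. Hence $|x|\ge|h-h_0|$ on $S_y$, which gives properness. Also $(h_0-h)m\in S_y$, which gives surjectivity. So the family is complete.

Its tangent vectors include $\dot h=1$, the variation V2, and $(\dot m,\dot e)=(u,Ju)$ for $u\perp m,e$. The corresponding values of $\dot\Psi$ are
$$w\cos\psi,\qquad(h-tw)\sin\psi,\qquad u\cdot(h\cos\psi\,v-t\sin\psi\,Jv).$$
Near $(\psi,\omega)=(0,m)$ we have $w=\sqrt{1-|v|^2}$, and the affine coordinates of $G_y$ include
$$
H_h(\psi,v)=\frac1w\big((h-tw)\tan\psi,\ hv-t\tan\psi\,Jv\big).
$$
The differential of $H_{h_0}$ at $(0,0)$ is $\operatorname{diag}(r,h_0I)$, which is invertible. Apply the inverse function theorem to $(h,\psi,v)\mapsto(h,H_h(\psi,v))$. It shows that $H_h$ is an injective immersion on a fixed neighbourhood of $(0,0)$, for all $h$ near $h_0$. By unitary or orthogonal symmetry, the sizes of these neighbourhoods do not depend on $(m,e)$.

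Every point of $S_y\cap B_\varepsilon$ is within $2\varepsilon$ of the point $(h_0-h)m$, which has $(\psi,\omega)=(0,m)$. All the surfaces are congruent. So for small $\varepsilon$ the set $S_y\cap B_\varepsilon$ lies in the fixed neighbourhood, for every $y$. Lemma 5 gives the Bolker condition. Dilating by $1/\varepsilon$ proves (b). ∎

## 5. Proof of Theorem 3

### Lemons: the Bolker condition

By Lemma 5 we may treat one source $a$ at a time. (For the immersion part, compare [R].) The parameters are $y=(b,\vartheta)$, and $\Theta(a,b,x)-\vartheta$ is a defining function of $Z$. So in an affine chart, $G_y(x)$ is the orthogonal projection of $\nabla_b\Theta$ onto $b^\perp$.

Let $\alpha$ and $\beta$ be the angles of the triangle $axb$ at $a$ and $b$, so that $\alpha+\beta=\vartheta$. Then $\mu=\sin\beta/\sin\alpha\in(0,\infty)$ and $\omega$ are coordinates on $S_y$. The vectors $x-a$ and $b-x$ have directions $\cos\alpha\,e+\sin\alpha\,\omega$ and $\cos\beta\,e-\sin\beta\,\omega$. Therefore
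$$\nabla_b\Theta=-\frac{\sin\beta\,e+\cos\beta\,\omega}{|b-x|},\qquad |b-x|=|b-a|\,\frac{\sin\alpha}{\sin\vartheta}.$$
Using $\sin\vartheta\cos\beta=\sin\alpha+\cos\vartheta\sin\beta$, we obtain
$$Q:=-|b-a|\,\nabla_b\Theta=\mu\sin\vartheta\;e+(1+\mu\cos\vartheta)\,\omega .$$
Since $\cos\vartheta>0$, the map $Q$ embeds $S_y$ in the smooth part of the zero set of the convex function
$$\Phi(q)=\sin\vartheta\,\big(|q-(q\cdot e)e|-1\big)-\cos\vartheta\;q\cdot e .$$

Write $b=-hm+r\sin\vartheta\,e$. If $h=0$, choose any unit $m\perp e$; formula (5) still holds. For $x\in S_y\cap B$, (5) gives
$$b\cdot\nabla\Phi(Q)=b\cdot(\sin\vartheta\,\omega-\cos\vartheta\,e)=-\sin\vartheta\,(hw-t)<0 .$$
So the direction $b$ is transverse to $Q(S_y\cap B)$, and $G_y$ is an immersion. On a line, a convex function has at most one zero at which its derivative is negative. So each line parallel to $b$ meets $Q(S_y\cap B)$ at most once, and $G_y$ is injective.

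### Lemons: visibility

Fix $x\in B$ and $\xi\in S^2$. Put $p_\pm=x\pm\xi$, so that $0<|p_\pm|<2$. Call $a\in S^2$ *bad* if $(a-x)\cdot\xi=0$, or if $|a-p_\pm|\le1$ for one of the signs. The bad set is the union of a circle and the two caps $a\cdot p_\pm\ge|p_\pm|^2/2$.

Normalize the area of $S^2$ to be $1$. The caps have areas $\frac12-\frac14|p_\pm|$. Their sum is at most $\frac12$, because $|p_+|+|p_-|\ge2$. The area $(1-\cos\theta)/2$ of a cap is $\frac12$-Lipschitz in its angular radius $\theta$. Hence the closed $\delta$-neighbourhood of the bad set has area at most $\frac12+2\delta$.

Take $\delta<1/4$ to be the covering radius of $A$. This neighbourhood is then not all of $S^2$, so some $a\in A$ is not bad. For this $a$,
$$\lambda=\frac{|a-x|^2}{2(a-x)\cdot\xi}\quad\text{satisfies}\quad|\lambda|>1 .$$
Both $a$ and $x$ are at distance $|\lambda|$ from $x+\lambda\xi$. The circle with this centre through $a$ and $x$ meets $B$ in an open arc that contains $x$ and has $a$ as an endpoint. Its radius exceeds $1$, so the arc is shorter than a semicircle. Rotating the arc about its chord gives a lemon in $\mathcal L_A$ with normal $\pm\xi$ at $x$. This proves (a).

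### Apples

Let $\Gamma\subset\mathbb R^3$ be a circle. Let $\mathcal R_\Gamma$ be the family of apples with tips on $\Gamma$ for which $t$ is less than the distance from the centre of $\Gamma$ to the axis. It is real-analytic and three-dimensional.

**Lemma 10.** $\mathcal R_\Gamma$ satisfies the Bolker condition over either open half-space bounded by the plane of $\Gamma$.

*Proof.* After a similarity, $\Gamma$ is a unit circle centred at $0$. Then $m$ and $e$ span its plane, (2) holds, and $0<t<h$. The tangent space is spanned by V2 and by the variations V1 with $(\dot h,\dot t,\dot r)=(0,-r,-t)$ and $(-t,-h,0)$. Thus
$$G_y=[\,t+r\cos\psi:(h-tw)\cos\psi:(h-tw)\sin\psi\,].$$
In the affine chart, this point has polar angle $\psi\in(-\pi,\pi)$ and radius $(h-tw)/(t+r\cos\psi)>0$. So $\psi$ and $w$ are recovered smoothly. They are coordinates on the part of $S_y$ in either half-space. ∎

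Fix $(x,\xi)\in\overline{B_\rho}\times S^2$. By Theorem 1 it is seen by an apple $S$ with tips on $S^2$ and $0<t<h$. Complete $m,e$ to an orthonormal basis by a vector $m'$, and write $\omega(\varphi)=\cos\varphi\,m+\sin\varphi\,m'$.

The set $S\cap\overline{B_\rho}$ is compact. By (5), there is $\varphi_1<\arccos(t/h)<\pi/2$ such that $|\varphi|<\varphi_1$ on this set. Let $\Gamma$ be the circle cut from $S^2$ by the plane $c+\operatorname{span}(e,\omega(\varphi_1))$. Its centre is at distance $h\cos\varphi_1>t$ from the axis of $S$. So $S\in\mathcal R_\Gamma$.

On $S\cap\overline{B_\rho}$, the signed distance to this plane is $g\sin(\varphi_1-\varphi)>0$. By compactness, $S$ has an open neighbourhood $Y'$ in $\mathcal R_\Gamma$ all of whose members meet $\overline{B_\rho}$ only in this open half-space. By Lemma 10, $Y'$ satisfies the Bolker condition over $B_\rho$. By the openness statement after Lemma 5, applied over the half-space, $Y'$ sees a neighbourhood of $(x,\xi)$.

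Finitely many such neighbourhoods cover $\overline{B_\rho}\times S^2$. The disjoint union of the corresponding families $Y'$ proves (b). ∎

## 6. Proof of Theorem 4

For a Bolker family, $d_x\Psi$ and $d_y\Psi$ do not vanish on $Z$. So both projections of $Z$ are submersions, and $Z$ is a double fibration. With $d=\dim Y$, the transform $R$ is an elliptic Fourier integral operator of order $\frac12-\frac{d+n}4$. Fix a smooth positive density on $Y$ to define adjoints, and put $\nu=(n-1)/2$. We use two known results.

**(F1) Clean composition** ([GS, G], [H, Theorem 25.2.3]; see also [Ch, Theorem 13]). Assume the Bolker condition, and let $T=\chi R$ with $\chi\in C_c^\infty(Y)$. If $P$ is a properly supported pseudodifferential operator of order $\ell$ on $Y$, then $T^*PT$ is pseudodifferential of order $\ell-2\nu$. (The composition has excess $d-n$.) The operator $T^*T$ is elliptic at every covector seen by $\{\chi\ne0\}$.

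**(F2) Local uniqueness** (Mazzucchelli, Salo and Tzou [MST, Theorem 1.3]). Let $R$ be a real-analytic double fibration transform satisfying the Bolker condition. Suppose $f\in\mathcal E'(X)$ vanishes, near $x_0$, on one side of a $C^2$ hypersurface tangent to $S_{y_0}$ at $x_0$. If $Rf=0$ near $y_0$, then $f=0$ near $x_0$.

All our families are real-analytic. The orientability assumptions of [MST] hold after restricting $Y$ to a coordinate ball about $y_0$. The use of such a statement to prove support theorems goes back to Boman and Quinto [BQ].

**(a)** By full visibility, openness and compactness, some relatively compact open set $Y'\subset Y$ sees all of $K\times S^{n-1}$. Choose $\chi=1$ on $Y'$, and put $T=\chi R$.

Suppose $f\ne0$ is supported in $K$ and $Tf=0$. Let $x_0$ maximize the first coordinate on $\operatorname{supp}f$. Some $S_{y_0}$ with $y_0\in Y'$ is tangent at $x_0$ to the supporting hyperplane. Then (F2) gives $x_0\notin\operatorname{supp}f$, a contradiction. So $T$ is injective on distributions supported in $K$. Since $K$ is arbitrary, $R$ is injective on $\mathcal E'(X)$.

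Apply (F1) with $P=\Lambda^*\Lambda$, where $\Lambda$ is any properly supported operator of order $s+\nu$. This shows that $T:H^s_{\rm comp}\to H^{s+\nu}$ is continuous for every $s$, which is the upper bound in (3). By duality, $T^*:H^{s+\nu}\to H^{s+2\nu}_{\rm loc}$ is continuous. Since $T^*T$ is elliptic of order $-2\nu$ near $K$,
$$\|f\|_{H^s}\le C\big(\|Tf\|_{H^{s+\nu}}+\|f\|_{H^{s-1}}\big)\qquad(\operatorname{supp}f\subset K). \tag{11}$$

If the lower bound in (3) failed, there would be $f_i$ supported in $K$ with $\|f_i\|_{H^s}=1$ and $\|Tf_i\|_{H^{s+\nu}}\to0$. By Rellich's lemma a subsequence converges in $H^{s-1}$, and by (11) it converges in $H^s$. Its limit has norm $1$ and lies in the kernel of $T$, which is impossible.

**(b)** By completeness, the surfaces meeting a given compact set form a compact subset of $Y$. Take $\chi=1$ near this subset. Then $\chi Rf=Rf$ for all $f$ supported in the given set. The first two claims follow from (a) and (F1).

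For the support theorem, let $x_0$ maximize $|x|$ on $\operatorname{supp}f$, and suppose $|x_0|>\rho$. By (10), $x_0$ is a point of some $S_{y_0}$ nearest to the origin. This surface is tangent at $x_0$ to the sphere $|x|=|x_0|$. It misses $\overline{B_\rho}$, and so do all nearby surfaces. Thus $Rf=0$ near $y_0$, and (F2) gives a contradiction.

**(c)** Suppose the data vanish and $f\neq0$. For $b=-a$ we have $(x-a)\cdot(b-x)=1-|x|^2>0$ on $\operatorname{supp}f$. So for all $b$ near $-a$,
$$\vartheta_0:=\max_{x\in\operatorname{supp}f}\Theta(a,b,x)<\pi/2 .$$
If $\vartheta_0>0$, the lemon with parameters $(a,b,\vartheta_0)$ meets $\operatorname{supp}f$, and $f$ vanishes on one side of it. By Theorem 3(a), this contradicts (F2). So $\vartheta_0=0$, and $\operatorname{supp}f$ lies in the segment $[a,b]$. Two such segments meet only at $a\notin B$, a contradiction. ∎

## References

[BQ] J. Boman, E. T. Quinto, Support theorems for real-analytic Radon transforms, *Duke Math. J.* 55 (1987), 943–948.

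[C+] J. Cebeiro, C. Tarpau, M. A. Morvidone, D. Rubio, M. K. Nguyen, On a three-dimensional Compton scattering tomography system with fixed source, *Inverse Problems* 37 (2021), 054001.

[Ch] H. Chihara, Microlocal analysis of double fibration transforms with conjugate points, arXiv:2412.14520.

[G] V. Guillemin, On some results of Gelfand in integral geometry, *Proc. Sympos. Pure Math.* 43 (1985), 149–155.

[GS] V. Guillemin, S. Sternberg, *Geometric Asymptotics*, AMS, 1977.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

[MST] M. Mazzucchelli, M. Salo, L. Tzou, A general support theorem for analytic double fibration transforms, arXiv:2306.05906.

[R] G. Rigaud, 3D Compton scattering imaging: study of the spectrum and contour reconstruction, arXiv:1908.03066.

[RH] G. Rigaud, B. N. Hahn, 3D Compton scattering imaging and contour reconstruction for a class of Radon transforms, *Inverse Problems* 34 (2018), 075004.

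[W] J. W. Webber, On a cylindrical scanning modality in three-dimensional Compton scatter tomography, arXiv:2307.03896.

[WH] J. W. Webber, S. Holman, Microlocal analysis of a spindle transform, *Inverse Probl. Imaging* 13 (2019), 231–261.

[WHQ] J. W. Webber, S. Holman, E. T. Quinto, Surface of revolution Radon transforms with centers on generalized surfaces in $\mathbb R^n$, arXiv:2312.15635.

[WL] J. W. Webber, W. R. B. Lionheart, Three dimensional Compton scattering tomography, *Inverse Problems* 34 (2018), 084001.

[WM] J. Webber, E. Miller, Compton scattering tomography in translational geometries, arXiv:1907.00418.

[WQ] J. W. Webber, E. T. Quinto, Microlocal properties of seven-dimensional lemon and apple Radon transforms with applications in Compton scattering tomography, arXiv:2201.03793.
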